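\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[arrow,matrix]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\renewcommand{\top}{\operatorname{top}}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
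\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gr}{grade}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\idim}{idim}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\lv}{lv}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Auslander-Gorenstein algebras and flag cluster tilting]{Auslander-Gorenstein algebras and\\ flag cluster tilting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish an Auslander correspondence for all finite dimensional Auslander-Gorenstein algebras and for all finite dimensional Auslander-regular algebras. They correspond bijectively with flag precluster tilting and flag cluster tilting modules respectively. This removes both the dominance condition and the bound on the dominant dimension from the correspondence of Chan, Iyama and Marczinzik. Flag cluster tilting modules are defined by a single maximal orthogonality condition, and their stability under the relevant Auslander-Reiten translate is a consequence. We also classify the dominant Auslander-regular algebras of arbitrary dominant dimension by mixed cluster tilting modules with weights on nodes, and we show that the path algebra of every tree has a flag cluster tilting generator-cogenerator.
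\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Over a commutative Gorenstein ring, the $i$-th term in the minimal injective coresolution of the ring has flat dimension at most $i$. Auslander proposed this property as the basis of a non-commutative theory \cite{FGR}. A finite dimensional algebra $A$ with minimal injective coresolution
\[0\to A\to I^0\to I^1\to\cdots\]
satisfies the \emph{Auslander condition} if $\pdim I^i\le i$ for all $i$. Such an algebra is called \emph{Auslander-Gorenstein} if it is Iwanaga-Gorenstein, and \emph{Auslander-regular} if its global dimension is finite.

An Auslander correspondence realises a class of these algebras as the endomorphism algebras of a class of modules. The first one, for Auslander algebras \cite{A}, was extended by Iyama to higher Auslander algebras and cluster tilting modules \cite{I2}, and by Iyama and Solberg to minimal Auslander-Gorenstein algebras and precluster tilting modules \cite{IS}, following \cite{AS2}. Chan, Iyama and Marczinzik \cite{CIM} then gave a bijection between mixed precluster tilting modules and the Auslander-Gorenstein algebras $A$ such that
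\begin{itemize}
\item $A$ is \emph{dominant}, that is, $\idim P\le\domdim P$ for each indecomposable projective module $P$, and
\item $\domdim A\ge2$.
\end{itemize}
Both conditions are restrictive. For example, the incidence algebra of a commutative square is Auslander-regular and satisfies neither.

The first aim of this paper is to remove both conditions. The idea is to compute each extension group relative to its own exact structure. Let $M$ be a generator over an algebra $B$. A \emph{flag} on $M$ is a chain
\[\add M_0\subseteq\add M_1=\proj B\subseteq\add M_2\subseteq\add M_3\subseteq\cdots\]
which stabilises at $\add M$. Writing $\Ext^i_N$ for the extension groups computed from $(\add N)$-resolutions, we set
\[\ZZ(M):=\{Y\in\Sub\nu M_0\mid \Ext^i_{M_{i+1}}(M,Y)=0\text{ for all }i\ge1\}.\]
A flag also assigns a translate $\sigma X$ to each indecomposable summand $X$ of $M$. It is defined like $\tau_d=\tau\Omega^{d-1}$, with the projective covers replaced by approximations by the successive members of the flag (Definition \ref{def:sigma}). For $M_0=\cdots=M_d=B$ and $M_{d+1}=M$ we get $\ZZ(M)=M^{\perp d-1}$, and $\sigma X=\tau_dX$ for non-projective $X$. We call $M$
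\begin{itemize}
\item \emph{flag precluster tilting} if, for some flag, $M\in\ZZ(M)$ and $\sigma X\in\add M$ for all $X$;
\item \emph{flag cluster tilting} if, for some flag, $\ZZ(M)=\add M$.
\end{itemize}
In both cases the flag turns out to be unique, so it is not an additional datum.

\begin{theorem}[Theorem \ref{thm:AG}]\label{intro:AG}
The assignment $(B,M)\mapsto\End_B(M)$ induces a bijection between the Morita equivalence classes of
\begin{enumerate}[\rm(1)]
\item pairs $(B,M)$, where $B$ is a finite dimensional algebra and $M$ is a flag precluster tilting $B$-module, and
\item finite dimensional Auslander-Gorenstein algebras.
\end{enumerate}
\end{theorem}

Here $\domdim\End_B(M)\ge2$ holds precisely when $M$ is a cogenerator, and the bijection extends the one in \cite{CIM} (Corollary \ref{cor:compare}). Moreover, $\ZZ(M)$ is equivalent to the category of maximal Cohen-Macaulay $\End_B(M)$-modules. This leads to our second result.

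\begin{theorem}[Theorem \ref{thm:AR}]\label{intro:AR}
Every flag cluster tilting module is flag precluster tilting. Under the bijection of Theorem \ref{intro:AG}, the flag cluster tilting modules correspond precisely to the Auslander-regular algebras.
\end{theorem}

The first assertion contrasts with the mixed setting, where orthogonality for the ordinary extension groups does not imply stability under the translates \cite[Example 3.12]{CIM}. The notions are related as follows.
\[\xymatrix@R1.4em@C1.8em{
\mbox{$d$-cluster tilting}\ar@{=>}[r]\ar@{=>}[d]&\mbox{mixed cluster tilting}\ar@{=>}[r]\ar@{=>}[d]&\mbox{flag cluster tilting}\ar@{=>}[d]\\
\mbox{$d$-precluster tilting}\ar@{=>}[r]&\mbox{mixed precluster tilting}\ar@{=>}[r]&\mbox{flag precluster tilting}}\]

For dominant Auslander-regular algebras, the missing case of dominant dimension one has a more explicit answer. Let $J$ be the radical of $B$ and $e$ a primitive idempotent. We call the simple module $\top eB$ a \emph{node} if $JeJ=0$.

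\begin{theorem}[Theorem \ref{thm:nodes}]
The Morita equivalence classes of all dominant Auslander-regular algebras are in bijection with those of triples $(B,M,w)$, where $M$ is a mixed cluster tilting $B$-module and $w$ assigns a positive integer to each node in $\add M$.
\end{theorem}

A path algebra has a mixed precluster tilting module only in Dynkin type. Our last result shows that flag cluster tilting generator-cogenerators also exist over many wild algebras.

\begin{theorem}[Theorem \ref{thm:tree}]
Let $Q$ be any orientation of a finite tree. Then the direct sum of all indecomposable thin representations of $Q$ is a flag cluster tilting $KQ$-module. In particular, its endomorphism algebra is Auslander-regular.
\end{theorem}

We mention some related work. Iyama realised the Auslander-regular algebras of global dimension at most two by torsionfree classes \cite{I1}, and our treatment of dominant dimension one follows that idea. Correspondences relative to one fixed exact structure or one fixed self-orthogonal module are given in \cite{CP,G,I2,MS}. Kl\'asz, Kleinau, Marczinzik and Marquardt \cite{KKMM} characterised Auslander-Gorenstein algebras by the existence of the Auslander-Reiten bijection of \cite{AR}. We do not use their result, and our conditions assume neither indecomposability nor bijectivity of the translate. The complexes defining $\sigma$ are modelled on those used by Chuang and Rouquier for perverse equivalences \cite{CR}.

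\section{Preliminaries}
Algebras are finite dimensional over a field $K$, and modules are finitely generated right modules. We write $D=\Hom_K(-,K)$, $\nu$ for the Nakayama functor and $\tau$ for the Auslander-Reiten translate, see \cite{ARS}. For a module $N$, let $\ind N$ be the set of isomorphism classes of its indecomposable summands, and let $\Sub N$ be the category of submodules of modules in $\add N$. Two pairs $(B,M)$ and $(B',M')$ are \emph{Morita equivalent} if some equivalence $\mod B\simeq\mod B'$ takes $\add M$ to $\add M'$.

The dominant dimension of a module is the first degree in which its minimal injective coresolution has a non-projective term, or $\infty$ if there is none. The \emph{grade} of an $A$-module $L$ is $\gr L=\inf\{i\mid\Ext^i_A(L,A)\ne0\}$. Thus the grade of a simple module is the first degree in which its injective envelope occurs in the minimal injective coresolution of $A$. The Auslander condition is left-right symmetric \cite[Theorem 3.7]{FGR}.

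An algebra $A$ is \emph{Iwanaga-Gorenstein} if $\idim A$ and $\pdim DA$ are finite. In this case $\CM A$ denotes the category of modules $L$ with $\Ext_A^{i}(L,A)=0$ for all $i>0$, and the following facts are standard. Every non-zero module has finite grade. Every module in $\CM A$ embeds in a projective module with cokernel in $\CM A$. Finally, $\gldim A<\infty$ if and only if $\CM A=\proj A$.

Let $M$ be a generator over $B$ and $A=\End_B(M)$. Then the functor $\Hom_B(M,-)\colon\mod B\to\mod A$ is fully faithful. For $X\in\add M$ we put
\[P_X:=\Hom_B(M,X),\qquad I_X:=D\Hom_B(X,M)=\nu P_X,\qquad S_X:=\top P_X.\]
The first two assignments are equivalences from $\add M$ to $\proj A$ and to $\inj A$. There is a natural isomorphism
\begin{equation}\label{eq:nak}
I_P\simeq\Hom_B(M,\nu P)\quad\text{for }P\in\proj B.
\end{equation}

For a generator $N$, an \emph{$(\add N)$-resolution} of $X$ is an exact sequence $\cdots\to N_1\to N_0\to X\to0$ with $N_j\in\add N$ which stays exact under $\Hom_B(N,-)$. The relative extension groups of Auslander and Solberg \cite{AS1} are $\Ext^i_N(X,Y):=H^i\Hom_B(N_\bullet,Y)$.

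For a right bounded complex $P^\bullet$ of projective $A$-modules and $L\in\mod A$, we use the spectral sequence
\begin{equation}\label{eq:ss}
E_2^{p,q}=\Ext^p_A(H^{-q}(P^\bullet),L)\Longrightarrow H^{p+q}\Hom_A(P^\bullet,L).
\end{equation}

Following \cite{CIM}, a generator-cogenerator $M$ is \emph{mixed precluster tilting} if each non-projective $X\in\ind M$ admits an integer $\ell_X\ge1$ with $\tau_{\ell_X}X\in\add M$ and $\Ext^i_B(X,M)=0$ for $0<i<\ell_X$. It is \emph{mixed cluster tilting} if in addition $\add M$ contains every $Y$ with $\Ext^i_B(X,Y)=0$ for all these $X$ and $i$. The next results are needed only in Corollary \ref{cor:compare} and Section \ref{sec:nodes}.

\begin{theorem}[{\cite[Theorems 2.7, 3.2 and 3.9]{CIM}}]\label{thm:CIM}\leavevmode
\begin{enumerate}[\rm(1)]
\item Up to Morita equivalence, $(B,M)\mapsto\End_B(M)$ is a bijection from mixed precluster (respectively, cluster) tilting modules to dominant Auslander-Gorenstein (respectively, Auslander-regular) algebras of dominant dimension at least two.
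\item Let $A$ be dominant Auslander-Gorenstein and $S$ a simple module whose injective envelope is not projective. Then $\Ext^k_A(S,A)\neq0$ for exactly one $k$, and this $A^\op$-module is simple.
\end{enumerate}
\end{theorem}

\section{Flag precluster tilting modules and Auslander-Gorenstein algebras}

\subsection{Flags and their translates}
It is convenient to record a flag by the step at which each summand enters it.

\begin{definition}
A \emph{flag} on a generator $M$ over $B$ is a map $g\colon\ind M\to\Z_{\ge0}$ such that $g(X)\le1$ if and only if $X$ is projective. We put $M_i:=\bigoplus_{g(X)\le i}X$ and
\[\ZZ(M,g):=\{Y\in\Sub\nu M_0\mid\Ext^i_{M_{i+1}}(M,Y)=0\text{ for all }i\ge1\}.\]
The flag is \emph{rigid} if $M\in\ZZ(M,g)$.
\end{definition}

\begin{definition}\label{def:sigma}
Let $g$ be a flag on $M$, let $X\in\ind M$ and $n=g(X)$. Define a complex
\[X^\bullet=(X^0\to X^1\to\cdots\to X^{n-1}\to X^n),\]
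zero outside the degrees shown, as follows. Put $X^n=X$, and for $j=n-1,\dots,0$ let $X^j\to\Ker(X^{j+1}\to X^{j+2})$ be a minimal right $(\add M_j)$-approximation. The modules $X^0$ and $X^1$ are projective, and we set
\[\sigma X:=\Ker(\nu X^0\to\nu X^1).\]
We call $M$ \emph{flag precluster tilting} if it has a rigid flag with $\sigma X\in\add M$ for all $X\in\ind M$. We call $M$ \emph{flag cluster tilting} if it has a flag $g$ with $\ZZ(M,g)=\add M$.
\end{definition}

Note that $\sigma X=\nu X$ if $g(X)=0$. If $g(X)\ge2$ and $X^0\to\cdots\to X^{n-1}$ is the beginning of a minimal projective resolution of $X$, then $\sigma X=\tau_{g(X)-1}X$.

For the rest of this subsection, we fix a flag $g$ on $M$ and put $A=\End_B(M)$. Let $\Ss_k$ be the Serre subcategory of $\mod A$ generated by the $S_X$ with $g(X)\ge k$. For $k\ge1$, it consists of the modules $L$ with $\Hom_A(P_{M_{k-1}},L)=0$. Let
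\[\YY:=\{L\in\mod A\mid\Ext^i_A(S_X,L)=0\text{ for all }X\in\ind M\text{ and }i<g(X)\}.\]
Equivalently, $L\in\YY$ if the $i$-th term of its minimal injective coresolution lies in $\add I_{M_i}$ for every $i$. The following is a flag version of M\"uller's description of dominant dimension \cite{Mu}, see also \cite{APT}.

\begin{proposition}\label{prop:ZY}
The functor $\Hom_B(M,-)$ restricts to an equivalence $\ZZ(M,g)\simeq\YY$. In particular, $g$ is rigid if and only if $\gr S_X\ge g(X)$ for all $X\in\ind M$.
\end{proposition}

\begin{proof}
Each $L\in\YY$ is the kernel of a morphism in $\add I_B$. By \eqref{eq:nak} and full faithfulness, it is of the form $\Hom_B(M,Y)$. So let $Y\in\mod B$ be arbitrary and put $L=\Hom_B(M,Y)$. We have to show that $Y\in\ZZ(M,g)$ if and only if $L\in\YY$. The latter means that the condition
\begin{enumerate}
\item[$(C_k)$] $\Ext^k_A(\Ss_{k+1},L)=0$
\end{enumerate}
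holds for all $k\ge0$.

(i) \emph{$(C_0)$ holds if and only if $Y\in\Sub\nu M_0$.} If $Y\in\Sub\nu M_0$, then $L\in\Sub I_{M_0}$ by \eqref{eq:nak}, which gives $(C_0)$. Otherwise $Y$ has a simple submodule $S$ with $\Hom_B(M_0,S)=0$. Then $\Hom_B(M,S)$ is a non-zero submodule of $L$ lying in $\Ss_1$.

(ii) \emph{$(C_1)$ always holds.} An injective copresentation of $Y$ gives an injective copresentation of $L$ with terms in $\add I_B$, and $\Hom_A(\Ss_2,I_B)=0$.

(iii) \emph{Let $k\ge2$ and assume $(C_0),\dots,(C_{k-1})$. Then $(C_k)$ holds if and only if $\Ext^{k-1}_{M_k}(M,Y)=0$.} The assumption gives
\begin{equation}\label{eq:low}
\Ext^p_A(\Ss_{k+1},L)=0\quad\text{for all }p<k.
\end{equation}
Take an $(\add M_k)$-resolution $N_\bullet\to M$, and consider the complex
\[P^\bullet=(\cdots\to P_{N_1}\to P_{N_0}\to A\to0)\]
with $A$ in degree $0$. It becomes exact under $\Hom_A(P_{M_k},-)$, so its cohomology lies in $\Ss_{k+1}$. Moreover, $\overline A:=H^0(P^\bullet)$ is the quotient of $A$ by the ideal of maps factoring through $\add M_k$, so $\Ss_{k+1}=\mod\overline A$. Full faithfulness, \eqref{eq:ss} and \eqref{eq:low} give
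\[\Ext^{k-1}_{M_k}(M,Y)\simeq H^k\Hom_A(P^\bullet,L)\simeq\Ext^k_A(\overline A,L).\]
Each $L'\in\Ss_{k+1}$ is a quotient of some $\overline A^m$ with kernel in $\Ss_{k+1}$. By \eqref{eq:low}, the group $\Ext^k_A(L',L)$ embeds in $\Ext^k_A(\overline A,L)^m$. This proves (iii).

The proposition follows from (i)--(iii) by induction on $k$.
\end{proof}

Rigidity alone already controls the translates.

\begin{proposition}\label{prop:sigma}
Assume that $g$ is rigid. Let $X\in\ind M$ and $n=g(X)$.
\begin{enumerate}[\rm(1)]
\item The complex $X^\bullet$ induces a minimal injective coresolution
\begin{equation}\label{eq:cores}
0\to\Hom_B(M,\sigma X)\to I_{X^0}\to\cdots\to I_{X^{n-1}}\to I_X\to0.
\end{equation}
\item The module $\sigma X$ is indecomposable, belongs to $\ZZ(M,g)$, and determines $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $P^\bullet=\Hom_B(M,X^\bullet)$. For $j\ge1$, the complex $\Hom_B(M_{j-1},X^\bullet)$ is exact in degree $j$ by construction. Hence $H^j(P^\bullet)\in\Ss_j$. By Proposition \ref{prop:ZY}, we get $\Ext^p_A(H^j(P^\bullet),A)=0$ for $p<j$. Thus \eqref{eq:ss} shows that $\Hom_A(P^\bullet,A)$ is exact in all negative degrees. Its dual $I_{X^0}\to\cdots\to I_{X^n}$ is therefore exact in all positive degrees. By \eqref{eq:nak}, the cohomology in degree $0$ is $\Hom_B(M,\sigma X)$.

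The map $X^{n-1}\to X$ is radical because $X\notin\add M_{n-1}$. Each other differential of $X^\bullet$ factors through the kernel of a right minimal morphism, so it is radical too. Hence \eqref{eq:cores} is minimal.

(2) Since $X^j\in\add M_j$, we have $\Hom_B(M,\sigma X)\in\YY$, and so $\sigma X\in\ZZ(M,g)$. By minimality of \eqref{eq:cores}, the module $\sigma X$ is non-zero and determines the last term $I_X$. A non-trivial decomposition of $\sigma X$ would decompose \eqref{eq:cores}, and hence $X^\bullet$, into two non-zero complexes. One of them vanishes in degree $n$. Its highest non-zero term is a summand of some $X^j$ with $j<n$ on which the differential vanishes. This contradicts right minimality.
\end{proof}

\subsection{The correspondence for Auslander-Gorenstein algebras}

\begin{theorem}\label{thm:AG}
The assignment $(B,M)\mapsto\End_B(M)$ induces a bijection between the Morita equivalence classes of
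\begin{enumerate}[\rm(1)]
\item pairs $(B,M)$, where $M$ is a flag precluster tilting $B$-module, and
\item Auslander-Gorenstein algebras.
\end{enumerate}
\end{theorem}

The next two propositions give the maps in the two directions.

\begin{proposition}\label{prop:BtoA}
Let $M$ be flag precluster tilting with respect to $g$. Then $A=\End_B(M)$ is Auslander-Gorenstein, $\sigma$ is a permutation of $\ind M$, and
\begin{equation}\label{eq:g}
g(X)=\gr S_X=\pdim I_X=\idim P_{\sigma X}\quad\text{for all }X\in\ind M.
\end{equation}
In particular, $g$ is determined by $M$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:sigma}, $\sigma$ is an injective map from the finite set $\ind M$ to itself, and \eqref{eq:cores} is the minimal injective coresolution of $P_{\sigma X}$. Hence $\idim P_{\sigma X}=g(X)$ and $\idim A<\infty$. It also follows that $\gr S_X\le g(X)$, and rigidity gives equality.

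We prove $\pdim I_X=g(X)$ by induction on $n=g(X)$. For $n=0$ we have $I_X=P_{\sigma X}$. Let $n\ge1$, and split \eqref{eq:cores} into short exact sequences
\begin{equation}\label{eq:short}
0\to Z^j\to I_{X^j}\to Z^{j+1}\to0\qquad(0\le j<n),
\end{equation}
where $Z^0=\Hom_B(M,\sigma X)$ and $Z^n=I_X$. The module $Z^0$ is projective, and $\pdim I_{X^j}\le j$ for $j<n$ by induction. Thus $\pdim Z^j\le j$ for all $j$, and so $\pdim I_X\le n$. The last map of \eqref{eq:cores} does not split, so $\Ext^n_A(I_X,P_{\sigma X})\ne0$ and equality holds.

In particular, $\pdim DA<\infty$. Since $A\in\YY$, the $i$-th term of its minimal injective coresolution lies in $\add I_{M_i}$, and hence has projective dimension at most $i$.
\end{proof}

Thus $I_X\mapsto P_{\sigma X}$ is the Auslander-Reiten bijection \cite[Proposition 5.4]{AR}. The last two equalities in \eqref{eq:g} recover known properties of it \cite{AR,KMT}.

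\begin{proposition}\label{prop:AtoB}
Let $A$ be a basic Auslander-Gorenstein algebra. Let $e$ be an idempotent such that $\top eA$ is the direct sum of the simple modules of grade at most one. Then $M=Ae$ is a flag precluster tilting module over $B=eAe$, and $A\simeq\End_B(M)$.
\end{proposition}

\begin{proof}
The module $M$ is a generator, as it has $eAe$ as a summand. The natural map $L\to\Hom_B(Ae,Le)$ is a morphism between left exact functors of $L\in\mod A$, and it is invertible on $\add D(Ae)$. The first two terms of the minimal injective coresolution of $A$ lie in $\add D(Ae)$. Hence $A\simeq\End_B(M)$.

Under this identification $P_B=eA$. So $X\in\ind M$ is projective if and only if $\gr S_X\le1$. Therefore $g(X):=\gr S_X$ is a flag, and it is rigid by Proposition \ref{prop:ZY}. The Auslander condition gives $\pdim I_X\le g(X)$ for all $X\in\ind M$.

Fix $X$, put $n=g(X)$, and split \eqref{eq:cores} as in \eqref{eq:short}. We have $\pdim Z^n\le n$ and $\pdim I_{X^j}\le j$. Descending induction gives $\pdim Z^j\le j$ for all $j$. Thus $Z^0=\Hom_B(M,\sigma X)$ is projective, and $\sigma X\in\add M$ by full faithfulness.
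\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AG}]
The map is well defined and surjective by Propositions \ref{prop:BtoA} and \ref{prop:AtoB}. Let $M$ be a basic flag precluster tilting $B$-module and $A=\End_B(M)$. By \eqref{eq:g}, the idempotent $e$ of Proposition \ref{prop:AtoB} can be taken to be the projection onto the progenerator $M_1$. Hence $(eAe,Ae)=(\End_B(M_1),\Hom_B(M_1,M))$ is Morita equivalent to $(B,M)$. This proves injectivity.
\end{proof}

\subsection{The correspondence for Auslander-regular algebras}
For a flag precluster tilting module $M$, we may now write $\ZZ(M)$ without reference to the flag. The equality $\YY=\CM A$ in the next proof is known, see \cite{H}; we include the short argument.

\begin{theorem}\label{thm:CM}
Let $M$ be a flag precluster tilting $B$-module and $A=\End_B(M)$. Then $\Hom_B(M,-)\colon\ZZ(M)\to\CM A$ is an equivalence.
\end{theorem}

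\begin{proof}
By Proposition \ref{prop:ZY}, it suffices to show $\YY=\CM A$. Each $L\in\CM A$ fits into an exact sequence $0\to L\to P\to L'\to0$ with $P$ projective and $L'\in\CM A$. For $i<g(X)$ we have $\Ext^i_A(S_X,P)=0$, so $\Ext^i_A(S_X,L)$ is a quotient of $\Ext^{i-1}_A(S_X,L')$. By induction on $i$, it vanishes for all $L\in\CM A$. Thus $\CM A\subseteq\YY$.

Conversely, let $L\in\YY$ and $j\ge1$. By \eqref{eq:g}, the $i$-th term of the minimal injective coresolution of $L$ has projective dimension at most $i$. So all connecting maps
\[\Ext^{j+i}_A(\Omega^{-i}L,A)\to\Ext^{j+i+1}_A(\Omega^{-i-1}L,A)\qquad(i\ge0)\]
are injective. Since $\idim A<\infty$, it follows that $\Ext^j_A(L,A)=0$.
\end{proof}

\begin{theorem}\label{thm:AR}
Every flag cluster tilting module is flag precluster tilting. The bijection of Theorem \ref{thm:AG} restricts to one between the Morita equivalence classes of
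\begin{enumerate}[\rm(1)]
\item pairs $(B,M)$, where $M$ is a flag cluster tilting $B$-module, and
\item Auslander-regular algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\ZZ(M,g)=\add M$, then $g$ is rigid, and Proposition \ref{prop:sigma}(2) gives $\sigma X\in\add M$ for all $X$. This proves the first assertion. Now let $M$ be flag precluster tilting and $A=\End_B(M)$. By Theorem \ref{thm:CM}, we have $\ZZ(M)=\add M$ if and only if $\CM A=\proj A$, that is, if and only if $\gldim A<\infty$.
\end{proof}

We next locate the correspondence of \cite{CIM} inside ours.

\begin{corollary}\label{cor:compare}
Let $M$ be a generator over $B$ and $A=\End_B(M)$.
\begin{enumerate}[\rm(1)]
\item Assume that $M$ is a cogenerator. Then $M$ is flag precluster (respectively, cluster) tilting if and only if $A$ is Auslander-Gorenstein (respectively, Auslander-regular). In particular, mixed (pre)cluster tilting modules are flag (pre)cluster tilting.
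\item Assume that $M$ is flag precluster tilting. Then $\domdim A\ge2$ if and only if $M$ is a cogenerator. Moreover, $A$ is dominant if and only if $X^j\in\add M_0$ for all $X\in\ind M$ and $j<g(X)$. Both hold if and only if $M$ is mixed precluster tilting.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By \eqref{eq:nak}, the module $I_B$ is projective and $A$ has an injective copresentation with terms in $\add I_B$. So $\gr S_X\le1$ if and only if $X$ is projective. Hence, when $A$ is Auslander-Gorenstein, Proposition \ref{prop:AtoB} returns the pair $(B,M)$ up to Morita equivalence. Now apply Theorems \ref{thm:AG}, \ref{thm:AR} and \ref{thm:CIM}(1).

(2) By \eqref{eq:g}, $\domdim A$ is the infimum of the positive values of $g$. For projective $X$, we have $g(X)=0$ if and only if $I_X\simeq\Hom_B(M,\nu X)$ is projective, that is, $\nu X\in\add M$. This proves the first claim. The second follows from \eqref{eq:cores} and \eqref{eq:g}, and the third from Theorems \ref{thm:CIM}(1) and \ref{thm:AG}.
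\end{proof}

\begin{example}
Let $B$ be the path algebra of $1\to0\leftarrow2$, let $I$ be the injective envelope of the simple module $e_0B$, and let $M=B\oplus I$. Give $e_0B,e_1B,e_2B,I$ the values $0,1,1,2$. Then $M_2=M$, so $\ZZ(M,g)=\Sub I=\add M$. Thus $M$ is flag cluster tilting. Its endomorphism algebra is the incidence algebra of a commutative square.
\end{example}

\section{Dominant Auslander-regular algebras and weighted nodes}\label{sec:nodes}
Recall that a simple $B$-module $\top eB$ is a \emph{node} if $JeJ=0$, where $J=\rad B$. This is the notion of \cite{MV}, except that we allow simple projective and simple injective modules.

Let $C$ be a basic algebra and $\CC$ a skeleton of its indecomposable projective modules. We regard $C$-modules as contravariant functors on $\CC$. For a map $w$ from the objects of $\CC$ to $\Z_{\ge1}$, let $\CC^w$ be the category with objects $(X,i)$, where $1\le i\le w(X)$, and morphisms
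\[\CC^w((X,i),(Y,j))=\begin{cases}\rad\End(X)&\text{if $X=Y$ and $i>j$,}\\ \CC(X,Y)&\text{otherwise.}\end{cases}\]
Composition is that of $\CC$. We denote the corresponding basic algebra by $C^w$. This is a form of the expansion construction in \cite{CK}. If $C=\End_B(M)$ with $M$ basic, we identify $\CC$ with $\ind M$.

\begin{theorem}\label{thm:nodes}
The assignment $(B,M,w)\mapsto\End_B(M)^w$ induces a bijection between the Morita equivalence classes of
\begin{enumerate}[\rm(1)]
\item triples $(B,M,w)$, where $M$ is a basic mixed cluster tilting $B$-module and $w\colon\ind M\to\Z_{\ge1}$ satisfies $w(X)=1$ unless $X$ is a node, and
\item dominant Auslander-regular algebras.
\end{enumerate}
Here a Morita equivalence of triples is required to preserve $w$.
\end{theorem}

We prepare three lemmas. Write $P_{X,i}$, $I_{X,i}$ and $S_{X,i}$ for the indecomposable projective, indecomposable injective and simple $C^w$-modules. The functor $\pi\colon\CC^w\to\CC$, $(X,i)\mapsto X$, induces an exact and fully faithful functor $\pi^*\colon\mod C\to\mod C^w$. Directly from the definition we obtain, for $1\le i<w(X)$,
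\begin{equation}\label{eq:exp}
\begin{gathered}
\pi^*P_X=P_{X,w(X)},\qquad \pi^*I_X=I_{X,1},\qquad \pi^*\rad P_X=\rad P_{X,1},\\
P_{X,i}=\rad P_{X,i+1},\qquad I_{X,i+1}=I_{X,i}/\soc I_{X,i}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:exp}
Let $T_X$ be the injective envelope of $P_X$. Then $C^w$ is dominant Auslander-regular if and only if $C$ is so and $T_X/\rad P_X\simeq I_X$ whenever $w(X)\ge2$.
\end{lemma}

\begin{proof}
By \eqref{eq:exp}, the functor $\pi^*$ preserves minimal projective resolutions and minimal injective coresolutions. In particular, $P_X$ and $P_{X,w(X)}$ have the same injective dimension and the same dominant dimension. We have $\pdim S_{X,i}=1$ for $i\ge2$, and $\pi^*S_X$ has the composition factors $S_{X,1},\dots,S_{X,w(X)}$, each once. Hence $\gldim C^w<\infty$ if and only if $\gldim C<\infty$. We may therefore assume that $C$ is dominant Auslander-regular, so that $T_X$ is projective. It remains to examine $P_{X,i}$ for $i<w(X)$.

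Assume $T_X/\rad P_X\simeq I_X$. Then $\pi^*T_X/\rad P_{X,1}\simeq I_{X,1}$. Factoring out the simple socle repeatedly gives $\pi^*T_X/P_{X,i}\simeq I_{X,i+1}$. Thus $\idim P_{X,i}\le1\le\domdim P_{X,i}$.

Conversely, assume that $C^w$ is dominant Auslander-regular and $w(X)\ge2$. The socle of $\pi^*T_X$ involves only simple modules $S_{Y,1}$, so $\pi^*T_X$ is also the injective envelope of $P_{X,1}$. As $\Ext^1(S_{X,2},P_{X,1})\ne0$, the next term of the minimal injective coresolution contains $I_{X,2}$. This module is a proper quotient of an indecomposable module, so it is not projective. Hence $\idim P_{X,1}=1$. By \eqref{eq:cores} the last term of the coresolution is indecomposable, so $\pi^*T_X/P_{X,1}\simeq I_{X,2}$. Restrict this isomorphism to the full subcategory on $(X,2)$ and the $(Y,1)$ with $Y\ne X$, which is isomorphic to $\CC$. We obtain $T_X/\rad P_X\simeq I_X$.
\end{proof}

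\begin{lemma}\label{lem:node}
Let $C=\End_B(M)$ for a basic generator-cogenerator $M$, and let $X\in\ind M$. Then $T_X/\rad P_X\simeq I_X$ if and only if $X$ is a node.
\end{lemma}

\begin{proof}
(i) Assume first that $X=\top eB$ is simple, so that $T_X=I_{eB}$. Let $R$ be the kernel of the surjection $I_{eB}\to I_X$ induced by the projective cover of $X$. Both $R$ and $\rad P_X$ vanish at $X$. At any other $N\in\ind M$, they are the following subspaces of $T_X(N)=D(Ne)$:
\[R(N)=D\bigl(Ne/(\soc N)e\bigr),\qquad(\rad P_X)(N)=D(Ne/NJe).\]
For such $N$ we have $(\soc N)e\subseteq NJe$, so $\rad P_X\subseteq R$. By comparing dimensions, $T_X/\rad P_X\simeq I_X$ holds if and only if $NJe\subseteq\soc N$ for all $N\in\ind M$. As $M$ is a generator, this says that $JeJ=0$.

(ii) It remains to show that $T_X/\rad P_X\simeq I_X$ forces $X$ to be simple. Write the injective envelope of $X$ as $\nu P$, so that $T_X=I_P$. The surjection $I_P\to I_X$ with kernel $\rad P_X$ is induced by a map $p\colon P\to X$, which is surjective because $M$ is a cogenerator. If $p$ vanished on a non-zero summand $P''$ of $P$, then $I_{P''}$ would be a proper injective submodule of the indecomposable module $P_X$. Thus $p$ is a projective cover.

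If $X$ is projective, then $\rad P_X=0$, and evaluation at $B$ shows that $X$ is simple. Otherwise extend $p$ to a minimal projective presentation $P'\to P\to X\to0$. Then $\rad P_X$ is the image of $\Hom_B(M,\nu P')\to\Hom_B(M,\nu P)$. Evaluation at $B$ shows that $\nu P'\to\nu P$ has image $X$. We obtain an exact sequence
\[0\to\tau X\to\nu P'\xrightarrow{q}X\to0\]
such that an endomorphism of $X$ factors through $q$ precisely when it is not invertible. A sequence from $\tau X$ to $X$ with this property is almost split \cite[Proposition V.2.2]{ARS}. If $X$ were not simple, the inclusion of a simple submodule would therefore factor through $q$. This is impossible, since $\soc\nu P'\subseteq\tau X$ by minimality of the presentation.
\end{proof}

\begin{lemma}\label{lem:contract}
Every basic dominant Auslander-regular algebra $A$ is isomorphic to $C^w$ for some $w$ and some basic algebra $C$ with $\domdim C\ge2$.
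\end{lemma}

\begin{proof}
Write $(-)^*=\Hom_A(-,A)$, and let $S$ be a simple module of grade one. Theorem \ref{thm:CIM}(2) and $\gldim A<\infty$ give a minimal projective resolution $0\to P'\xrightarrow{a}P\to S\to0$. Its dual is a minimal projective resolution of the simple module $\Ext^1_A(S,A)$. So $P'$ is indecomposable, $P'\simeq\rad P$ and $P^*\simeq\rad P'^*$. We fix one such map $a$ for each $S$ and call it a \emph{link}. For an indecomposable projective module $N$ we have:
\begin{enumerate}[(a)]
\item $\Hom_A(N,a)$ is bijective if $N\not\simeq P$, and is injective with image $\rad\End_A(P)$ if $N=P$;
\item $\Hom_A(a,N)$ is bijective if $N\not\simeq P'$.
\end{enumerate}
The source and the target of a link determine each other, and links increase length. Hence the links arrange the indecomposable projective modules into disjoint maximal chains
\[X_1\to X_2\to\cdots\to X_{w(X)}=X.\]
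Let $\CC$ be the full subcategory on the last terms $X$, and let $C$ be its algebra. Write $\iota\colon X_i\to X$ for the composite of links.

No object of $\CC$ is the source of a link. By (b), each $\varphi\colon X_i\to Y_j$ therefore determines a unique $\overline\varphi\colon X\to Y$ with $\overline\varphi\iota=\iota\varphi$. This assignment is a functor. By (a) it is faithful, and $\Hom_A(X_i,Y_j)\to\CC(X,Y)$ is bijective unless $X=Y$ and $i>j$. In particular, it gives ring isomorphisms $\End_A(X_i)\simeq\End_A(X)$. If $i>j$, then by (a) composition with links identifies $\Hom_A(X_i,X_j)$ with $\rad\End_A(X_i)$, so the image is $\rad\End_A(X)$. Thus $A\simeq C^w$.

By Lemma \ref{lem:exp}, $C$ is dominant Auslander-regular. It suffices to show that no indecomposable projective $C$-module has injective dimension one. Otherwise $\idim_AX=1$ for some $X\in\CC$. Then $\Ext^1_A(S,X)\ne0$ for a simple module $S$ with non-projective injective envelope. By Theorem \ref{thm:CIM}(2), $S$ has grade one. By (b), $X$ is the source of the link of $S$, a contradiction.
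\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodes}]
The map is well defined by Theorem \ref{thm:CIM}(1) and Lemmas \ref{lem:exp} and \ref{lem:node}. Together with Lemma \ref{lem:contract}, the same results show that it is surjective.

Let $A=\End_B(M)^w$ with $B$ basic. By \eqref{eq:exp}, the indecomposable projective-injective $A$-modules are the $I_{X,1}$ with $X\in\ind B$. Write their direct sum as $D(Af)$ for an idempotent $f$. Then $fAf\simeq B$ and $Af\simeq\bigoplus_{X\in\ind M}X^{w(X)}$. So $A$ determines the triple.
\end{proof}

\begin{example}
The triple $(K,K,n)$ gives the algebra of upper triangular $n\times n$ matrices. For $B=K[x]/(x^2)$ and $M=B\oplus K$, the simple module $K$ is a node. Giving it weight $n$ yields the cyclic Nakayama algebra with Kupisch series $[n+2,n+1,\dots,2]$.
\end{example}

\section{Flag cluster tilting for path algebras of trees}
Over a hereditary algebra $B$, we have $\Ext^1_B(X,B)\ne0$ for every non-projective $X$. So a mixed precluster tilting module $M$ has all $\ell_X=1$, and $\add M$ contains $\tau^iDB$ for all $i\ge0$. This forces $B$ to be representation-finite. For flags there is no such restriction.

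Let $Q$ be a quiver whose underlying graph is a finite tree, and let $B=KQ$. We assume that $Q$ has an arrow, since the case $B=K$ is trivial. We identify a non-empty subtree $X$ with the representation that has $K$ at the vertices of $X$ and identity maps on its arrows. These are the indecomposable thin representations. Their direct sum $M$ is a generator-cogenerator, and we put $A=\End_B(M)$.

Let $H$ be a subtree with at least one arrow, and let $\lv(H)$ be its set of leaves. Each leaf is a source or a sink of $H$. Let $H^-$ be $H$ without its sink leaves, and let $H^+$ be $H$ without its source leaves. We define two subtrees, allowing paths of length zero:
\begin{itemize}
\item $X(H)$ consists of the targets of directed paths that start in $H^-$ and use no arrow of $H$;
\item $Y(H)$ consists of the sources of directed paths that end in $H^+$ and use no arrow of $H$.
\end{itemize}

\begin{theorem}\label{thm:tree}
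The module $M$ is flag cluster tilting, and $A$ is Auslander-regular. The flag vanishes on the projective summands. The other summands are the $X(H)$, and
\[g(X(H))=|\lv(H)|,\qquad\sigma X(H)=Y(H).\]
\end{theorem}

The subtrees are the interval modules of the poset with Hasse quiver $Q$. For any finite poset, the direct sum of all interval modules has an endomorphism algebra of finite global dimension \cite[Proposition 4.5]{AENY}, and this dimension is computed in \cite{AT} for trees and in \cite{Ao} in general. What we have to prove is the Auslander condition. We need two lemmas.

\begin{lemma}\label{lem:bij}
The maps $H\mapsto X(H)$ and $H\mapsto Y(H)$ are bijections from the subtrees with at least one arrow to the non-projective and to the non-injective subtrees respectively.
\end{lemma}

\begin{proof}
Given a subtree $X$, add all arrows leaving $X$ together with their targets. Then delete sink leaves belonging to $X$, one at a time, for as long as possible. Call the result $H$. All deleted arrows point away from $H$, and no added arrow is deleted. If $H$ is a single vertex, then $X$ consists of all its successors and is projective. Otherwise the sink leaves of $H$ are exactly the added vertices, and $X=X(H)$.

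So the image of $H\mapsto X(H)$ contains all non-projective subtrees. There are as many of these as there are subtrees with an arrow, which proves the first assertion. The second is dual.
\end{proof}

For subtrees $Y$ and $Y'$, we have $\Hom_B(Y,Y')\ne0$ if and only if
\begin{equation}\label{eq:hom}
\begin{gathered}
Y\cap Y'\ne\emptyset,\quad\text{no arrow goes from $Y\setminus Y'$ to $Y\cap Y'$,}\\
\text{and no arrow goes from $Y\cap Y'$ to $Y'\setminus Y$.}
\end{gathered}
\end{equation}
In this case the space is spanned by the \emph{canonical map}, which is the identity on $Y\cap Y'$.

Fix $H$. For $U\subseteq\lv(H)$ with $|U|\ge2$, let $H_U$ be the smallest subtree containing $U$. Then $\lv(H_U)=U$, and we put $Y_U:=Y(H_U)$. The arrows of $Y_U$ outside $H_U$ point towards $H_U$. The arrows entering $Y_U$ from outside are exactly the arrows of $H_U$ at its source leaves.

Let $Y$ be a subtree with $Z:=Y\cap H\ne\emptyset$. Each component of $H\setminus Z$ is attached to $Z$ by one arrow. We call the component \emph{incoming} if this arrow ends in $Z$. A \emph{block} of $Y$ is either the set of leaves of $H$ in an incoming component, or a singleton $\{u\}$ with $u\in Z$ a sink leaf of $H$. The blocks are non-empty and pairwise disjoint. If $Y\cap H=\emptyset$, then $Y$ has no blocks.

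\begin{lemma}\label{lem:blocks}
We have $\Hom_B(Y,Y_U)\ne0$ if and only if $U$ is contained in the union of the blocks of $Y$ but not in a single block. In this case $Y$ meets $H_U^+$.
\end{lemma}

\begin{proof}
Assume \eqref{eq:hom} for $Y'=Y_U$. Then $Y\cap Y_U$ is closed under successors in $Y_U$, so $Y$ meets $H_U^+$. In particular, $U$ is not contained in a single block. No source leaf of $H_U$ lies in $Y$, since otherwise its arrow would go from $Y\setminus Y_U$ to $Y\cap Y_U$. Hence each $u\in U\cap Z$ forms a block. If $u\in U\setminus Z$, then the attaching arrow of its component lies in $H_U$. This arrow ends in $Z$, since otherwise it would go from $Y\cap Y_U$ to $Y_U\setminus Y$. So $u$ lies in a block.

Conversely, assume the condition on $U$. Then $H_U$ meets $Z$, and no source leaf of $H_U$ lies in $Y$. So $Y$ meets $H_U^+$, and the first two conditions in \eqref{eq:hom} hold. Suppose that an arrow $a$ goes from $Y\cap Y_U$ to $Y_U\setminus Y$. If $a$ lies in $H_U$, then it attaches a component which meets $U$ and is not incoming, contrary to the assumption. Otherwise $a$ points towards $H_U$. Its target then lies on the path from its source to $Y\cap H_U$, and hence in $Y$, again a contradiction.
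\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Fix $H$, and put $X=X(H)$ and $m=|\lv(H)|$. We construct a projective resolution of $I_X$. Write $s(a)$ and $t(a)$ for the source and target of an arrow $a$.

(i) The module $X$ has generators $x_v$ for $v\in H^-$, and relations $x_{t(a)}=x_{s(a)}a$ for the arrows $a$ of $H$, where $x_v:=0$ for a sink leaf $v$. Indeed, the remaining arrows starting in $X$ point away from $H$ and correspond bijectively to the vertices of $X\setminus H$, so they impose no condition. This presentation $P'\to P\to X\to0$ gives an exact sequence
\[0\to F\to I_{P'}\to I_P\to I_X\to0,\]
in which $I_{P'}$ and $I_P$ are projective-injective. Put $\partial a=t(a)-s(a)$. For a subtree $Y$, the space $F(Y):=\Hom_A(P_Y,F)$ consists of the linear combinations $c$ of arrows of $H$ ending in $Y$ such that $\partial c$ has coefficient zero at each vertex of $H^-\cap Y$. A canonical map $Y\to Y'$ induces the map $F(Y')\to F(Y)$ which deletes the arrows not ending in $Y$.

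Let $V(Y)$ be the space of formal linear combinations of blocks of $Y$ with coefficient sum zero. If $Z=Y\cap H$ is non-empty, the arrows of $H$ ending in $Y$ are those of the tree obtained from $Z$ by adding the attaching arrows of the incoming components. The vertices of this tree outside $H^-\cap Y$ correspond to the blocks. On a tree, $\partial$ is an isomorphism onto the combinations of vertices with coefficient sum zero. Hence
\begin{equation}\label{eq:FV}
\partial\colon F(Y)\xrightarrow{\ \sim\ }V(Y).
\end{equation}
If $Z$ is empty, both sides are zero.

(ii) Order $\lv(H)$ linearly. Each element of $U$ forms a block of $Y_U$. By Lemma \ref{lem:blocks}, there is therefore a canonical map $Y_U\to Y_{U'}$ for each $U'\subseteq U$ with $|U'|\ge2$. If $\Hom_B(Y,Y_U)$ and $\Hom_B(Y,Y_{U'})$ are non-zero, then the composite of canonical maps $Y\to Y_U\to Y_{U'}$ is canonical, as one sees at a vertex of $Y\cap H_{U'}^+$. With the usual simplicial signs we obtain a complex
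\[N_m\to\cdots\to N_3\to N_2,\qquad N_k:=\bigoplus_{|U|=k}Y_U.\]
By Lemma \ref{lem:blocks}, $\Hom_B(Y,N_\bullet)$ is the relative chain complex of a pair $(\Delta,\Delta')$. Here $\Delta$ is the simplex on the union of the blocks of $Y$, the subcomplex $\Delta'$ is the disjoint union of the simplices on the individual blocks, and $N_k$ contributes in dimension $k-1$. The homology of this pair is concentrated in dimension one. There it is isomorphic to $V(Y)$ via $\{u<u'\}\mapsto[u']-[u]$, where $[u]$ is the block containing $u$.

For $U=\{u<u'\}$, let $\gamma_U$ be the signed sum of the arrows of $H_U$ with $\partial\gamma_U=u'-u$. It belongs to $F(Y_U)$, so it defines a map $P_{Y_U}\to F$. Under \eqref{eq:FV}, this map sends a canonical map $Y\to Y_U$ to $[u']-[u]$. Evaluating at each $Y$, we conclude that
\begin{equation}\label{eq:treeres}
0\to P_{N_m}\to\cdots\to P_{N_2}\to I_{P'}\to I_P\to I_X\to0
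\end{equation}
is a projective resolution, with $P_{N_k}$ in degree $k$ and $N_m=Y(H)$.

(iii) By Lemma \ref{lem:bij}, $P_{Y(H)}$ is not a summand of the adjacent term of \eqref{eq:treeres}. So the minimal projective resolution of $I_{X(H)}$ ends with $P_{Y(H)}$ in degree $|\lv(H)|$. Apply this to $Q^\op$ and dualise. It follows, for every $H$, that the minimal injective coresolution of $P_{Y(H)}$ ends with $I_{X(H)}$ in degree $|\lv(H)|$. In particular, $\idim P_{N_k}=k$.

If $X$ is a projective subtree, then $I_X$ is projective-injective. By Lemma \ref{lem:bij} and \eqref{eq:treeres}, $DA$ therefore has a projective resolution whose $k$-th term has injective dimension at most $k$. Thus $A^\op$, and hence $A$, satisfies the Auslander condition. Since $\gldim A<\infty$, the algebra $A$ is Auslander-regular, and $M$ is flag cluster tilting by Corollary \ref{cor:compare}(1). The formulas for $g$ and $\sigma$ follow from \eqref{eq:g} and \eqref{eq:cores}.
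\end{proof}

We do not know how far this existence result extends.

\begin{question}
Does every finite dimensional algebra have a flag cluster tilting generator-cogenerator?
\end{question}

\end{document}
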